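\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cS}{\mathcal S}
\newcommand{\bH}{\mathbf H}

\begin{document}
\title{Rainbow spanning surfaces in hypergraph systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conlon and Gowers asked which minimum codegree forces a spanning triangulated sphere in a $3$-graph. We solve the transversal version of this problem for every surface. Let $\cS$ be a closed connected surface of Euler characteristic $\chi$, and let $H_1,\dots,H_{2n-2\chi}$ be $3$-graphs on the same $n$ vertices, where $n$ is large. We show that if each $H_i$ has minimum codegree at least $(n-1)/2$, then there is a spanning triangulation of $\cS$ taking exactly one face from each $H_i$. A parity obstruction shows that this bound is exact for infinitely many $n$ and asymptotically sharp for all $n$. With just one additional $3$-graph, the threshold falls to $(1/3+o(1))n$. This is the threshold for a single $3$-graph found by Georgakopoulos, Haslegrave, Montgomery and Narayanan [\emph{J. Eur. Math. Soc., 2022}].
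\end{abstract}

\maketitle

\section{Introduction}
Dirac \cite{Dirac} proved that a graph on $n\ge3$ vertices with minimum degree at least $n/2$ has a Hamilton cycle. A cycle is a triangulated circle, so it is natural to look for versions of this theorem in higher dimensions.

\subsection{Spanning surfaces in hypergraphs}
For a $3$-graph $H$ and distinct vertices $x,y$, let $N_H(xy)=\{z:xyz\in H\}$. The \emph{minimum codegree} $\delta_2(H)$ is the least size of such a set. By a \emph{surface} we mean a closed connected $2$-manifold. A \emph{copy} of a surface $\cS$ is a set of triples, called \emph{faces}, which generates a simplicial complex homeomorphic to $\cS$. It is \emph{spanning} if every vertex lies in a face. By Euler's formula, a copy with $v$ vertices has $2v-2\chi(\cS)$ faces.

Conlon and Gowers independently asked for the codegree which forces a spanning sphere. Georgakopoulos, Haslegrave, Montgomery and Narayanan \cite{GHMN} gave the asymptotic answer.

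\begin{theorem}[\cite{GHMN}]\label{ghmn}
For every surface $\cS$ and $\gamma>0$, every $3$-graph $H$ on sufficiently many vertices $n$ with $\delta_2(H)\ge(1/3+\gamma)n$ contains a spanning copy of $\cS$.
\end{theorem}

Illingworth, Lang, M\"uyesser, Parczyk and Sgueglia \cite{ILMPS} found spanning spheres of every dimension under a supported codegree condition. Allsop, Lamaison, Lang and Rathke \cite{ALLR} showed that the vertex degree threshold for spanning surfaces in $3$-graphs is $5/9$.

\subsection{Rainbow structures in hypergraph systems}
A \emph{$3$-graph system} is a sequence $\bH=\{H_i\}_{i\in[m]}$ of $3$-graphs on a common vertex set, with repetitions allowed. The elements of $[m]$ are \emph{colors}. A set of triples is \emph{rainbow} if its members receive distinct colors so that a triple of color $i$ belongs to $H_i$.

Joos and Kim \cite{JK} proved the rainbow version of Dirac's theorem and asked in general which conditions on a system force a rainbow copy of a given structure. For tight Hamilton cycles, the asymptotic threshold of a single hypergraph carries over to systems. This was shown by Cheng, Han, Wang, Wang and Yang \cite{CHWWY} for codegrees, and by Tang, Wang, Wang and Yan \cite{TWWY} for $(k-2)$-degrees in $k$-graphs. Gupta, Hamann, M\"uyesser, Parczyk and Sgueglia \cite{GHMPS} gave a general method for cycle-like structures. On the other hand, Montgomery, M\"uyesser and Pehova \cite{MMP} showed that the two thresholds can differ for graph factors.

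To our knowledge, the question of Joos and Kim has not been answered for surfaces under any nontrivial degree condition. We settle it for codegrees.

\begin{theorem}\label{exact}
For every surface $\cS$ there is $n_0$ such that the following holds for $n\ge n_0$ and $m=2n-2\chi(\cS)$. Every $n$-vertex $3$-graph system $\{H_i\}_{i\in[m]}$ with $\delta_2(H_i)\ge(n-1)/2$ for all $i$ contains a rainbow spanning copy of $\cS$.
\end{theorem}

The statement fails with $(n-2)/2$ whenever $n-1$ is a prime power congruent to $1$ modulo $4$ (Proposition \ref{parity}). So the rainbow threshold is much larger than the one in Theorem \ref{ghmn}. The difference disappears as soon as one color may be left unused.

\begin{theorem}\label{spare}
For every surface $\cS$ and $\gamma>0$ there is $n_0$ such that the following holds for $n\ge n_0$ and $m\ge2n-2\chi(\cS)+1$. Every $n$-vertex $3$-graph system $\{H_i\}_{i\in[m]}$ with $\delta_2(H_i)\ge(1/3+\gamma)n$ for all $i$ contains a rainbow spanning copy of $\cS$.
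\end{theorem}

The constant $1/3$ is optimal, as it is already optimal when all $H_i$ coincide \cite{GHMN}.

\subsection{Notation and preliminaries}
We derive both theorems from the following one.

\begin{theorem}\label{main}
Let $\cS$ be a surface, $\chi=\chi(\cS)$, $0<\gamma\le1/100$, and let $n$ be sufficiently large. Let $\{H_i\}_{i\in[m]}$ be an $n$-vertex $3$-graph system with $\delta_2(H_i)\ge(1/3+\gamma)n$ for all $i$. Suppose that
\begin{itemize}
\item[(a)] $m=2n-2\chi+1$, or
\item[(b)] $m=2n-2\chi$ and $\delta_2(H_i\cap H_j)\ge1$ for all $i\ne j$.
\end{itemize}
Then the system contains a rainbow spanning copy of $\cS$.
\end{theorem}

Case (a) gives Theorem \ref{spare}. Case (b) gives Theorem \ref{exact}, because two subsets of an $(n-2)$-set, each of size at least $(n-1)/2$, must intersect.

Outside Section 2, we fix $\cS$, $\gamma$ and a system on a vertex set $V$ as in Theorem \ref{main}. In particular $n\le m\le3n$. Put $\eta=\gamma^4/100$ and $N_i=N_{H_i}$. The \emph{link} $L_i(y)$ is the graph on $V\setminus\{y\}$ with edges $\{ab:yab\in H_i\}$. We often use the following consequence of inclusion--exclusion:
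\begin{equation}\label{three}
|X_1\cap X_2|+|X_1\cap X_3|+|X_2\cap X_3|\ge3\gamma n
\end{equation}
for all $X_1,X_2,X_3\subseteq V$ of size at least $(1/3+\gamma)n$.

The \emph{bipyramid} with \emph{apexes} $x,x'$ over a cycle is the sphere whose faces join $x$ or $x'$ to an edge of the cycle. The notation $a\ll b$ means that $a$ is small enough in terms of $b$. We ignore rounding.

We need the counting form of a theorem of Erd\H os \cite{Erdos}.

\begin{lemma}\label{erdos}
For $r,t\in\mathbb N$ and $d>0$ there are $N$ and $c>0$ such that the following holds. Let $X_1,\dots,X_r$ be sets of size at least $N$, not necessarily disjoint, and let $E\subseteq X_1\times\dots\times X_r$ have density at least $d$. Then there are at least $c\prod_s|X_s|^t$ ways to choose $t$-tuples $X_s'\in X_s^t$, $s\in[r]$, such that all $rt$ entries are distinct and $X_1'\times\dots\times X_r'\subseteq E$.
\end{lemma}
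\begin{proof}
Choose all entries independently and uniformly. Applying Jensen's inequality once in each coordinate shows that the product lies in $E$ with probability at least $d^{t^r}$. Two entries coincide with probability at most $\binom{rt}{2}/N$. Take $c=d^{t^r}/2$ and $N\ge(rt)^2/c$.
\end{proof}

Fix $M\ge100$ which can serve as $N$ in Lemma \ref{erdos} for all $r\le14$, with $t=100$ and $d=\eta^2/64$. We also use two standard inequalities.

\begin{proposition}[see \cite{JLR,McD}]\label{conc}
If $X$ is binomial or hypergeometric with $s$ trials, then $\Pr(|X-\mathbb EX|\ge\lambda)\le2e^{-2\lambda^2/s}$. If $X$ is a function of $s$ independent variables, each of which can change $X$ by at most $b$, then $\Pr(|X-\mathbb EX|\ge\lambda)\le2e^{-2\lambda^2/(sb^2)}$.
\end{proposition}

\subsection{Organisation of the paper}
Section 2 gives the lower bound. In Section 3 we show that in each color many vertices have a well-connected link. In Section 4 we state the key lemmas and deduce Theorem \ref{main}. These lemmas are proved in Sections 5 and 6, and Section 7 lists some open problems.

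We use the absorption method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}. Deriving connectivity from links goes back to Lang and Sanhueza-Matamala \cite{LS} and, for systems, to \cite{TWWY}. As in \cite{MMP,TWWY}, colors and vertices are absorbed by different structures. Spheres are glued inside complete tripartite subgraphs, as in \cite{GHMN,ILMPS}.

The main new difficulty is that one color may have to use edges that are rare in all other colors, and parity may forbid a surface from containing just one such edge. We therefore place colors in pairs, on two faces that play symmetric roles in a small sphere. Lemma \ref{colour} does this even when the two colors share only $O(n^2)$ edges.

\section{The parity obstruction}
The construction uses two-graphs in the sense of \cite{Seidel}.

\begin{proposition}\label{parity}
Let $\cS$ be a surface, let $n$ be large, and let $m=2n-2\chi(\cS)$. There is an $n$-vertex system $\{H_i\}_{i\in[m]}$ with no rainbow spanning copy of $\cS$ and with $\delta_2(H_i)\ge n/2-3\sqrt{n\log n}$ for all $i$. If $n-1$ is a prime power congruent to $1$ modulo $4$, we can have $\delta_2(H_i)=(n-2)/2$ for all $i$.
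\end{proposition}
\begin{proof}
Given a graph $G$ on the vertex set, call a triple \emph{odd} or \emph{even} according to the number of edges of $G$ inside it. Let $H_1$ consist of the odd triples, and let each of $H_2,\dots,H_m$ consist of the even triples. In a copy of a surface every pair lies in zero or two faces, so the number of odd faces is even. A rainbow spanning copy uses every color, and would have exactly one odd face. Hence none exists.

If $G$ is a uniformly random graph, each codegree has distribution $\mathrm{Bin}(n-2,1/2)$. The first claim follows from Proposition \ref{conc} and a union bound.

For the second claim, let $G$ be the Paley graph on $q=n-1$ vertices together with an isolated vertex. For any two vertices of $G$, exactly $(q-1)/2$ of the other $q-1$ vertices are adjacent to precisely one of them. So every pair lies in $(n-2)/2$ triples of each parity.
\end{proof}

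\section{Obtaining hubs}
\begin{definition}[Hub]
An \emph{$\ell$-walk} from $a$ to $b$ is a walk $au_1\dots u_\ell b$. A vertex $y$ is an \emph{$i$-hub} if for all distinct $a,b\in V\setminus\{y\}$ there is $\ell\in\{3,4\}$ such that $L_i(y)$ has at least $\eta n^\ell$ $\ell$-walks from $a$ to $b$. Let $Y_i$ be the set of $i$-hubs.
\end{definition}

\begin{lemma}\label{hubs}
For every color $i$ we have $|Y_i|\ge\gamma n/10$.
\end{lemma}

We first show that the link of any other vertex has a sparse cut.

\begin{proposition}\label{cut}
If $y\notin Y_i$, then $V\setminus\{y\}$ has a partition into two sides, each of size at least $n/3$, with at most $\gamma^2n^2/100$ edges of $L_i(y)$ between them.
\end{proposition}
\begin{proof}
We work in $L_i(y)$, which has minimum degree at least $(1/3+\gamma)n$. Let $a,b$ witness that $y\notin Y_i$, and let $W=N(a)\cap N(b)$. There are at least $\sum_v|N(v)\cap W|^2\ge|W|^2n/9$ $3$-walks from $a$ to $b$, so $|W|<\gamma n$.

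Let $A=\{v:|N(v)\cap N(a)|\ge\gamma n\}$, and define $B'$ in the same way from $b$. By \eqref{three}, $A\cup B'=V\setminus\{y\}$. Since $\sum_v|N(v)\cap N(a)|\ge n^2/9$, we have $|A|\ge(1/9-\gamma)n$, and likewise for $B'$. Each vertex of $A\cap B'$ is the middle vertex of at least $\gamma^2n^2$ $3$-walks from $a$ to $b$. Hence $|A\cap B'|\le\gamma^2n/100$, and both $A$ and $B=B'\setminus A$ have size at least $n/10$.

Each edge between $A$ and $B$ is the middle edge of at least $\gamma^2n^2$ $4$-walks from $a$ to $b$. So there are at most $\gamma^2n^2/100$ such edges. Thus each side contains a vertex with at most $\gamma^2n/10$ neighbors on the other side. The minimum degree now gives $|A|,|B|\ge n/3$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{hubs}]
The argument is a variant of Goodman's triangle count \cite{Goodman}. Suppose $|Y_i|<\gamma n/10$, and fix a partition from Proposition \ref{cut} for each $y\notin Y_i$. A triple $xyz$ is \emph{split at $y$} if $y\notin Y_i$ and $x,z$ lie on different sides of the partition of $y$. Let $\sigma$ count the pairs consisting of a triple and a vertex at which it is split. Then
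\[
\sigma\ge(1-\gamma/10)n\cdot\frac n3\Big(\frac{2n}3-1\Big)\ge\Big(\frac29-\frac\gamma{10}\Big)n^3 .
\]

Call $(y,x)$ \emph{exceptional} if $y\notin Y_i$ and $x$ has at least $\gamma n/2$ neighbors in $L_i(y)$ on the side not containing $x$. There are at most $\gamma n^2/25$ exceptional pairs. If $xyz$ is split at $y$ and neither $(y,x)$ nor $(y,z)$ is exceptional, then $|N_i(xy)\cap N_i(zy)|<\gamma n$. By \eqref{three}, a triple split at all three vertices therefore contains an exceptional pair. So there are at most $\gamma n^3/25$ such triples.

The edges of $H_i$ contribute at most $\gamma^2n^3/100$ to $\sigma$, and $H_i$ has at most $(2/3-\gamma)n^3/6$ non-edges. Hence
\[
\sigma\le2\Big(\frac23-\gamma\Big)\frac{n^3}6+\frac{\gamma n^3}{25}+\frac{\gamma^2n^3}{100}<\Big(\frac29-\frac\gamma{10}\Big)n^3,
\]
a contradiction.
\end{proof}

\section{Building the surface}
We build the surface by attaching small pieces one at a time.

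\begin{definition}[Box, port, piece]
A \emph{box} $(A,B,C;J)$ consists of disjoint vertex sets $A,B,C$ and a set $J$ of colors such that, for every $j\in J$, we have $A\subseteq Y_j$ and $abc\in H_j$ for all $(a,b,c)\in A\times B\times C$.

Let $\Sigma$ be a rainbow copy of a surface. The box is a \emph{$t$-port} of $\Sigma$ if its four sets have size at least $t$, no color of $J$ appears on $\Sigma$, and $V(\Sigma)\cap(A\cup B\cup C)$ is a face with one vertex in each of $A,B,C$. We call this face the \emph{port face}.

A \emph{piece} is a rainbow copy of a surface together with a port. The vertices and colors of a piece include those of its port.
\end{definition}

\begin{definition}[Suitable set]
A set $U\subseteq V$ is \emph{suitable} if $|U|\ge\sqrt n$ and the following hold for every color $i$.
\begin{itemize}
\item $|N_i(xy)\cap U|\ge|U|/10$ for all distinct $x,y\in V$.
\item For every $y\in Y_i$ and distinct $a,b\in V\setminus\{y\}$, there is $\ell\in\{3,4\}$ such that at least $(\eta/4)|U|^\ell$ $\ell$-walks from $a$ to $b$ in $L_i(y)$ have all inner vertices in $U$.
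\end{itemize}
\end{definition}
Every set which omits at most $\eta n/20$ vertices of $V$ is suitable.

\begin{lemma}[Connecting Lemma]\label{connect}
Let $\Sigma$ and $\Sigma'$ be pieces with an $M$-port and a $2M$-port respectively, sharing no vertex and no color, and let one of them be a sphere. Let $U$ be a suitable set disjoint from both pieces.

Then we can delete the two port faces and add at most $36$ vertices and $78$ faces to obtain a rainbow copy of their connected sum. The new vertices lie in $U$ or in the two ports, and the new colors lie in the two ports. Moreover:
\begin{itemize}
\item[(i)] the result has an $M$-port contained in the port of $\Sigma'$, and its port face is a new face colored from the port of $\Sigma'$;
\item[(ii)] if two old vertices lie in a common face afterwards, then they did so before.
\end{itemize}
\end{lemma}
We call this operation \emph{joining $\Sigma'$ to $\Sigma$}.

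\begin{definition}[Solid triple]
Let $\xi>0$. An ordered triple $(y,a,b)$ with $y\in Y_i$ and $yab\in H_i$ is \emph{$i$-solid} if there are at least $\xi n^{6M}$ choices of $A,B,C\in V^{2M}$ such that all entries together with $y,a,b$ are distinct and $(A\cup\{y\},B\cup\{a\},C\cup\{b\};\{i\})$ is a box. A face is $i$-solid if one of its orderings is.
\end{definition}

\begin{lemma}[Almost Cover Lemma]\label{cover}
Let $1/n\ll1/T\ll\rho\ll\xi\ll\beta\ll\gamma$, with $T$ also large in terms of $\cS$. Let $V'\subseteq V$ with $|V'|\ge(1-\gamma/100)n$. There is a family $\mathcal Q$ of disjoint $T$-subsets of $V'$, covering all but at most $7\rho n$ vertices of $V'$, with the following property. For every $Q\in\mathcal Q$ and all but at most $\rho n/2$ colors $i$, there is $Q_i\subseteq Q$ with $|Q_i|\ge(1-\beta)T$ such that $H_i[Q_i]$ contains a spanning sphere and a spanning copy of $\cS$, each with an $i$-solid face.
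\end{lemma}

\begin{definition}[Absorber]
Take a box $(A,B,C;J)$ whose four sets have size $3M$, and distinct vertices $a_1,a_2,a_3\in A$, $b_1,b_2,b_3\in B$ and $c_1,c_2\in C$. The corresponding \emph{absorber} is the bipyramid with apexes $c_1,c_2$ over the cycle $a_1b_1a_2b_2a_3b_3$, rainbow colored from $J$. Removing the used colors and the other five used vertices from the box gives a $2M$-port with port face $a_1b_1c_1$.

The absorber \emph{serves} $(u,k)\in V\times[m]$ if $uab\in H_k$ for all $a\in A$ and $b\in B$. It is \emph{intact} in $\Sigma$ if its six faces at $c_2$ belong to $\Sigma$ with their original colors and no face of $\Sigma$ contains $a_1b_2$.
\end{definition}

\begin{lemma}[Vertex Absorption Lemma]\label{vertex}
There is $c=c(\gamma)>0$ such that the following hold whenever $1/n\ll\alpha\ll\kappa_0,c$.
\begin{itemize}
\item[(i)] Let $V_1\subseteq V$ and $K_1\subseteq[m]$ satisfy $|V_1|\ge(1-\gamma/100)n$ and $|K_1|\ge\kappa_0n/2$. There are at most $\alpha n$ absorbers with vertices in $V_1$ and colors in $K_1$, no two of whose boxes share a vertex or a color, such that every $(u,k)$ is served by at least $c\alpha n/4$ of them.
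\item[(ii)] Suppose an absorber is intact in $\Sigma$, $u\notin V(\Sigma)$, and the absorber serves $(u,k)$ for four colors $k$ not used on $\Sigma$. Then $u$ can be added to $\Sigma$, keeping its homeomorphism type and changing only faces at $c_2$. This uses those four colors and releases two colors of the absorber.
\end{itemize}
\end{lemma}

\begin{definition}[Bridge]
Let $K'\subseteq[m]$. A vertex is a \emph{$K'$-hub} if it lies in $Y_k$ for at least $\gamma|K'|/40$ colors $k\in K'$. For distinct colors $i,j\notin K'$, an \emph{$(i,j,K')$-bridge} is a family of $n^{1/3}$ edges of $H_i\cap H_j$ of one of the following forms:
\begin{itemize}
\item[(B1)] $\{pqy:y\in P\}$, where $p,q$ are fixed and $P$ is a set of $K'$-hubs;
\item[(B2)] $\{zyy':(y,y')\in P\}$, where $z$ is fixed and $P$ is a set of disjoint pairs of $K'$-hubs.
\end{itemize}
\end{definition}

\begin{lemma}[Color Absorption Lemma]\label{colour}
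Let $|K'|\ge\sqrt n$, let $F$ be an $(i,j,K')$-bridge, and let $U$ be a suitable set disjoint from $V(F)$. Then there is a piece, with all its vertices in $V(F)\cup U$, consisting of a sphere with at most $14$ vertices and $24$ faces and a $2M$-port whose sets have size at most $3M$. One face has color $i$ and one has color $j$, and neither is the port face. All other colors of the piece lie in $K'$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Let $c$ be given by Lemma \ref{vertex}, put $D=\lceil32/c\rceil$, and choose
\[
1/n\ll1/T\ll\rho\ll\xi\ll\beta\ll\kappa\ll\alpha\ll\kappa_0\ll1/D,1/M,\gamma,
\]
with $T$ large in terms of $\cS$. We grow a piece $\Sigma$. A vertex or color is \emph{reserved} if it lies in the current port or has been set aside. It is \emph{free} if it is neither reserved nor used on $\Sigma$. In particular, each join frees the colors of the two deleted faces and the unused part of the old port.

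\medskip\noindent\textbf{Step 1: A pool of colors.}
For every $i$, Lemma \ref{hubs} shows that the triples $(a,b,c')$ with $a\in Y_i$ and $abc'\in H_i$ have density at least $\gamma/40$ in $V^3$. By Lemma \ref{erdos} and averaging over $i$, there is a box $(A_0,B_0,C_0;K_0)$ with $|A_0|=|B_0|=|C_0|=D+3M$ and $|K_0|\ge\kappa_0n$. Set its vertices aside. Fix a \emph{pool} $K\subseteq K_0$ of size $\kappa n$, and call the colors outside $K$ \emph{ordinary}.

Let $Y$ be the set of vertices which lie in $Y_k$ for at least $\gamma|K|/20$ colors $k\in K$. By Lemma \ref{hubs}, $|Y|\ge\gamma n/20$. Every vertex of $Y$ is a $K'$-hub whenever $K'\subseteq K$ omits at most $\gamma|K|/40$ colors.

Call distinct colors $i,j$ \emph{compatible} if at least $\gamma^2n^3/25$ triples $(y,p,q)\in Y\times V^2$ form an edge of $H_i\cap H_j$. Apply \eqref{three} to the neighborhoods of a pair $yp$ in three colors, and sum over $y\in Y$ and $p\ne y$. This gives:
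\begin{equation}\label{compatible}
\text{among any three colors, some two are compatible.}
\end{equation}

Suppose that we are in case (b) and that there is an incompatible pair $i^*,j^*$ with $j^*\in K$. Fix such a pair. For every pair $yy'$ in $Y\setminus(A_0\cup B_0\cup C_0)$ choose $z$ with $zyy'\in H_{i^*}\cap H_{j^*}$. Some $z$ is chosen for at least $\gamma^2n/1000$ pairs. The graph formed by these pairs contains a star or a matching with $n^{1/3}$ edges, which gives an $(i^*,j^*,K\setminus\{i^*,j^*\})$-bridge.

If $z$ lies in $A_0\cup B_0\cup C_0$, remove it from there. Lemma \ref{colour} now gives a piece $\Sigma^*$ which uses $i^*$ and $j^*$ and avoids $A_0\cup B_0\cup C_0$. Set its vertices and colors aside.

\medskip\noindent\textbf{Step 2: A reservoir and absorbers.}
Put each vertex into a set $R$ independently with probability $\beta$. Consider a family of at least $dn^t$ $t$-tuples of vertices, where $t$ and $d>0$ are constants. By Proposition \ref{conc}, with probability $1-e^{-\Omega(n)}$ we have $|R|\le2\beta n$, $|R|\ge\beta n/2$, and at least $(d/2)|R|^t$ of the tuples lie in $R$.

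Fix $R$ with this property for the following $O(n^4)$ families:
\begin{itemize}
\item the sets $N_i(xy)$;
\item the walks in the definition of a hub;
\item the extensions in the definition of a solid triple;
\item the triples in the definition of compatibility.
\end{itemize}
At most $100\rho n$ vertices of $R$ will ever be used or reserved at the same time. Since $\rho\ll\xi,\beta$, the set $R'$ of currently free vertices of $R$ is always suitable, even after removing $O(n^{1/3})$ further vertices. Also, each of the above families always has at least $(d/4)|R|^t$ tuples in $R'$.

Apply Lemma \ref{vertex}(i) to the free vertices outside $R$ and the free colors of $K_0\setminus K$, and set the boxes of the absorbers aside. Let $\Sigma$ be the first absorber and join the others one at a time, each time taking $U$ to be the set of free vertices outside $R$. This set is suitable because $\alpha,\beta\ll\eta,1/M$. By Lemma \ref{connect}, all absorbers are intact in $\Sigma$ and remain so under later joins.

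\medskip\noindent\textbf{Step 3: Using up most ordinary colors.}
Apply Lemma \ref{cover} to the set $V'$ of free vertices outside $R$. While there are at least $\rho n$ free ordinary colors, take a new $Q\in\mathcal Q$. For at least $\rho n/2$ free ordinary colors $i$, the lemma gives a copy of a surface on $Q_i$ with an $i$-solid face. We take a copy of $\cS$ for the first $Q$ and a sphere for all later ones.

The number of possible copies with a distinguished ordered face is bounded in terms of $T$. So $\Omega(n)$ of these colors yield the same copy and the same ordered face. Each of them has at least $(\xi/4)|R|^{6M}$ extensions of this face to a box with the new vertices in $R'$. Hence one extension works for $\Omega(n)$ of the colors. Use these to color the copy and to give it a $2M$-port with $2M$ colors. Then join it to $\Sigma$, using the remaining free vertices of $R$.

From the first of these joins onwards, $\Sigma$ is a copy of $\cS$. So if $\Sigma$ has $v$ vertices, then
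\begin{equation}\label{euler}
\text{the number of colors not used on }\Sigma=
\begin{cases}2(n-v)+1&\text{in case (a)},\\ 2(n-v)&\text{in case (b)}.\end{cases}
\end{equation}
The family $\mathcal Q$ cannot run out. Otherwise $n-v\le\beta n+7\rho n+|R|+O(1)\le4\beta n$, which contradicts \eqref{euler} because none of the $\kappa n$ colors of $K$ has been used. So the process stops with fewer than $\rho n$ free ordinary colors. It uses at most $36n/T$ vertices of $R$.

Now take a bipyramid with apexes in $C_0$ over a cycle of length $2D$ alternating between $A_0$ and $B_0$. Color it with free colors of $K$. Give it a $2M$-port inside $(A_0,B_0,C_0;K)$, with free colors, whose port face contains the first apex. Join it to $\Sigma$.

Call $D$ of the faces at the second apex \emph{flexible}. They belong to $H_k$ for every $k\in K_0$, and no later join deletes them. The port of $\Sigma$ and its port face now have colors in $K$, and at most $\rho n+O(1)$ ordinary colors are free.

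\medskip\noindent\textbf{Step 4: Using up the remaining ordinary colors.}
Let $i,j$ be free compatible colors, and let $K'$ be the set of free colors in $K\setminus\{i,j\}$. At least $\gamma^2|R|^3/100$ triples $(y,p,q)$ in $R'$ with $y\in Y$ are edges of $H_i\cap H_j$. So $R'$ contains an $(i,j,K')$-bridge of form (B1). Apply Lemma \ref{colour} inside $R'$ and join the resulting piece to $\Sigma$. We call this \emph{placing} $i$ and $j$.

A placement uses at most $50$ vertices of $R$ and at most $104$ colors of $K$. By Lemma \ref{connect}(i), it uses and frees no ordinary colors except possibly using $i$ and $j$. There will be at most $\rho n$ placements. Hence $K'$ always omits at most $\gamma|K|/40$ colors of $K$, as the bridge requires, and the bound on $R$ in Step 2 holds.

By \eqref{compatible}, we can place pairs of ordinary colors until at most two are free. If exactly two are free, apply \eqref{compatible} to them and a free color of $K$, and place a compatible pair. Now at most one ordinary color is free. We finish this step as follows.

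In case (a), discard this color if it exists. In case (b), if $\Sigma^*$ was not defined, then this color is compatible with every color of $K$, and we place it with a free one.

Suppose finally that $\Sigma^*$ was defined. If no ordinary color is free, join $\Sigma^*$ to $\Sigma$. Otherwise let $i$ be the free ordinary color and let $k\in K$ be free. By \eqref{compatible}, one of the following applies.
\begin{itemize}
\item The colors $i,i^*$ are compatible. Release the vertices and colors of $\Sigma^*$, and place $i,i^*$.
\item The colors $i,k$ are compatible. Place them, and join $\Sigma^*$ to $\Sigma$.
\item Neither holds, so $i^*,k$ are compatible. Applying \eqref{compatible} to $i,i^*,j^*$ shows that $i,j^*$ are compatible too. Release $\Sigma^*$ and place both pairs.
\end{itemize}
In all cases, every color that is neither used on $\Sigma$ nor discarded now lies in $K$.

\medskip\noindent\textbf{Step 5: Absorbing the remaining vertices.}
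By \eqref{euler}, at most $\kappa n$ vertices lie outside $\Sigma$. Release the port and uncolor the $D$ flexible faces. Call a color \emph{available} if it is neither on a face nor discarded. We add the missing vertices one at a time. Throughout, all available colors lie in $K_0$, and by Euler's formula there are at least $D+2(n-v)\ge D$ of them.

Let $u$ be a missing vertex. At most $\kappa n\le c\alpha n/8$ absorbers have been used. So for each available color $k$, at least $c\alpha n/8$ intact absorbers serve $(u,k)$. There are at most $\alpha n$ absorbers and $Dc/8\ge4$. Hence some intact absorber serves $(u,k)$ for four available colors $k$. Add $u$ by Lemma \ref{vertex}(ii). The two released colors lie in $K_0$, and the other unused absorbers stay intact.

Once all vertices have been added, at least $D$ colors of $K_0$ are available. Assigning them to the flexible faces gives a rainbow spanning copy of $\cS$.
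\end{proof}

\section{Almost covering}
\subsection{The proof of Lemma \ref{connect}}
For disjoint triples $abc$ and $a'b'c'$, consider the octahedron with antipodal pairs $aa'$, $bb'$, $cc'$. Deleting the faces $abc$ and $a'b'c'$ leaves a cylinder with six faces, which we call an \emph{antiprism}. We connect the two port faces by a chain of antiprisms.

Let the ports be $(A,B,C;J)$ and $(A',B',C';J')$, with port faces $f$ and $f'$. For $\ell,\ell'\in\{3,4\}$, consider the tuples
\[
(a,b,j,a',b',j',u_1,\dots,u_\ell,u_1',\dots,u'_{\ell'})\in A\times B\times J\times A'\times B'\times J'\times U^{\ell+\ell'}
\]
such that $bu_1\dots u_\ell a'$ is a walk in $L_j(a)$ and $b'u_1'\dots u'_{\ell'}a$ is a walk in $L_{j'}(a')$. Here $a\in Y_j$, $a'\in Y_{j'}$ and $U$ is suitable. So for some choice of $\ell,\ell'$ these tuples have density at least $\eta^2/64$.

By the choice of $M$, Lemma \ref{erdos} gives disjoint $100$-sets
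\[
A_1,\ B_1,\ J_1,\ A_1',\ B_1',\ J_1',\ W_1,\dots,W_\ell,\ W_1',\dots,W'_{\ell'}
\]
whose product consists of such tuples. Consider the following $r\le12$ triples of sets:
\begin{gather*}
(A_1,B_1,C),\ (A_1,B_1,W_1),\ (A_1,W_1,W_2),\ \dots,\ (A_1,W_\ell,A_1'),\\
(A_1',W'_{\ell'},A_1),\ \dots,\ (A_1',W_1',W_2'),\ (A_1',B_1',W_1'),\ (A_1',B_1',C').
\end{gather*}
Each triple in the first row spans a complete tripartite $3$-graph in every color of $J_1$. The same holds for the second row and $J_1'$. Consecutive triples have two sets in common.

For $s\in[r]$ choose $f_s$ with one vertex in each set of the $s$th triple, so that $f,f_1,\dots,f_r,f'$ are pairwise disjoint. Connect consecutive members of this list by antiprisms. For $f_s$ and $f_{s+1}$, make the two vertices from each common set antipodal. Then every face of their antiprism lies in the tripartite $3$-graph of the $s$th or the $(s+1)$st triple. Choose the first antiprism inside $A\times B\times C$ and the last inside $A'\times B'\times C'$.

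The union is a cylinder with boundary triangles $f$ and $f'$. It has at most $36$ new vertices and at most $78$ faces. We color it greedily from $J_1\cup J_1'$, using $J_1'$ on the last antiprism. Replacing $f$ and $f'$ by this cylinder gives the connected sum.

Two old vertices share a new face only if both lie in $f$ or both lie in $f'$. This proves (ii). For (i), take any face $g$ of the last antiprism. Remove from the port of $\Sigma'$ all used colors and all used vertices outside $g$. Each of its four sets loses at most $78\le M$ elements, so we obtain an $M$-port with port face $g$.\qed

\subsection{The proof of Lemma \ref{cover}}
Fix a color $i$. Call $(y,a,b)$ \emph{weak} if $y\in Y_i$ and $yab\in H_i$, but the triple is not $i$-solid. This notion is symmetric in $a$ and $b$.

We claim that fewer than $\gamma^2\beta n^3/400$ triples are weak. Otherwise, apply Lemma \ref{erdos} to the weak triples with $t=2M+1$, and average over the first entries of the three tuples. Some weak triple then extends to a box in at least $\xi n^{6M}$ ways, since $\xi\ll\beta$. This is a contradiction.

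For $y\in Y_i$, let $Z_y$ be the set of $a$ such that $(y,a,b)$ is weak for at least $\gamma n/8$ vertices $b$. Then $\sum_y|Z_y|\le\gamma\beta n^2/50$. Call $y\in Y_i$ \emph{clean} if $|Z_y|\le\beta n/2$. At most $\gamma n/25$ vertices of $Y_i$ are not clean. So by Lemma \ref{hubs}, $V'$ contains at least $\gamma n/20$ clean vertices.

Let $Q$ be a uniformly random $T$-subset of $V'$. Condition on one or two of its elements, apply Proposition \ref{conc} to the others, and take a union bound over at most $T^2$ choices. Since $1/T\ll\rho$, with probability at least $1-\rho^2$ all of the following hold.
\begin{itemize}
\item $\delta_2(H_i[Q])\ge(1/3+3\gamma/4)T$.
\item $Q$ contains a clean vertex, and $|Z_y\cap Q|\le\beta T$ for every clean $y\in Q$.
\item For all $y\in Y_i\cap Q$ and $a\in Q\setminus Z_y$, at most $\gamma T/4$ vertices $b\in Q$ make $(y,a,b)$ weak.
\end{itemize}
In this case we call $Q$ \emph{good for $i$}.

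Suppose $Q$ is good for $i$. Choose a clean $y\in Q$ and put $Q_i=Q\setminus Z_y$; note that $y\in Q_i$. Delete from $H_i[Q_i]$ every edge $yab$ for which $(y,a,b)$ is weak. The remaining $3$-graph has minimum codegree at least
\[
(1/3+3\gamma/4-\gamma/4-\beta)T-1\ge(1/3+\gamma/4)|Q_i|.
\]
By Theorem \ref{ghmn}, it contains a spanning sphere and a spanning copy of $\cS$. In each of them, every face containing $y$ is $i$-solid.

Finally, partition $V'$ at random into $T$-sets and a remainder of size less than $T$. For some such partition, the average number of colors for which a part is not good is at most $\rho^2m\le3\rho^2n$. So at most a $6\rho$-fraction of the parts fail to be good for more than $\rho n/2$ colors. The other parts form $\mathcal Q$.\qed

\section{Absorption}
\subsection{The proof of Lemma \ref{vertex}}
For (i), fix $(u,k)$ and consider the tuples $(a,b,x,j)\in V_1^3\times K_1$ with $a\in Y_j$, $uab\in H_k$ and $abx\in H_j$. Choosing $j,a,b,x$ in this order shows that they have density at least $\gamma/200$. Apply Lemma \ref{erdos} with $t=3M$. It follows that a uniformly random element of $V_1^{9M}\times K_1^{3M}$ describes a box whose absorber serves $(u,k)$ with probability at least some $c=c(\gamma)>0$.

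Choose $\alpha n$ such elements independently. By Proposition \ref{conc}, with probability $1-o(1)$ every $(u,k)$ is served by at least $c\alpha n/2$ of them. The expected number of pairs of chosen elements which share a vertex or a color is at most
\[
(\alpha n)^2\Big(\frac{(9M)^2}{|V_1|}+\frac{(3M)^2}{|K_1|}\Big)\le\frac{c\alpha n}{20}.
\]
By Markov's inequality, we can fix an outcome with the first property and at most $c\alpha n/10$ such pairs. Delete both members of every such pair, and all elements that do not describe a box. Every $(u,k)$ is still served at least $c\alpha n/4$ times.

For (ii), the faces $c_2b_2a_3$, $c_2a_3b_3$ and $c_2b_3a_1$ form a disc with boundary cycle $c_2b_2a_3b_3a_1$. Replace them by
\[
c_2a_1b_2,\qquad ub_2a_3,\qquad ua_3b_3,\qquad ub_3a_1,\qquad ua_1b_2 .
\]
These form a disc with the same boundary. Neither $u$ nor the pair $a_1b_2$ lies in a face of $\Sigma$, so we obtain a copy of the same surface. Give the four faces at $u$ the four colors in the statement. The face $c_2a_1b_2$ lies in the box, so it can take the color of one deleted face. The colors of the other two deleted faces are released.\qed

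\subsection{The proof of Lemma \ref{colour}}
In both cases we find two discs with the same boundary, one containing a face of color $i$ and the other a face of color $j$.

\emph{Form (B1).} Consider the tuples $(y,k,u_1,\dots,u_\ell)\in P\times K'\times U^\ell$ such that $y\in Y_k$ and $pu_1\dots u_\ell q$ is a walk in $L_k(y)$. For some $\ell\in\{3,4\}$ they have density at least $\gamma\eta/320$. Lemma \ref{erdos} gives disjoint $3M$-sets $P_1,K_1,W_1,\dots,W_\ell$ whose product consists of such tuples.

Choose distinct $y_1,y_2\in P_1$ and vertices $u_s\in W_s$. Take the bipyramid with apexes $y_1,y_2$ over the cycle $pu_1\dots u_\ell q$. Give $pqy_1$ color $i$, give $pqy_2$ color $j$, and color the other faces from $K_1$. Now $(P_1,W_1,W_2;K_1)$ is a box. Removing $y_2$ and the used colors leaves a $2M$-port with port face $y_1u_1u_2$.

\emph{Form (B2).} Consider the tuples
\[
\big((y,y'),k,k',w,u_1,\dots,u_\ell,u_1',\dots,u'_{\ell'}\big)\in P\times K'\times K'\times U^{1+\ell+\ell'}
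\]
satisfying the following conditions:
\begin{itemize}
\item $y\in Y_k$, $y'\in Y_{k'}$ and $yy'w\in H_k$;
\item $zu_1\dots u_\ell w$ is a walk in $L_k(y)$;
\item $zu_1'\dots u'_{\ell'}w$ is a walk in $L_{k'}(y')$.
\end{itemize}
For some $\ell,\ell'\in\{3,4\}$ they have density at least $(\gamma/40)^2(\eta/4)^2/40$. Lemma \ref{erdos} gives disjoint $3M$-sets $P_1,K_1,K_1',W,W_1,\dots,W_\ell,W_1',\dots,W'_{\ell'}$ whose product consists of such tuples. Fix $w\in W$, $u_s\in W_s$ and $u_s'\in W_s'$.

For $(y,y')\in P_1$, let $\Delta(y,y')$ consist of the following faces:
\begin{itemize}
\item $zyy'$ and $yy'w$;
\item the faces joining $y$ to the edges of the path $zu_1\dots u_\ell w$;
\item the faces joining $y'$ to the edges of the path $zu_1'\dots u'_{\ell'}w$.
\end{itemize}
This is a disc with interior vertices $y,y'$. Its boundary is the cycle $zu_1\dots u_\ell wu'_{\ell'}\dots u_1'$, which does not depend on $(y,y')$, and every pair in the disc that is not on this cycle contains $y$ or $y'$. So for distinct $(y_1,y_1'),(y_2,y_2')\in P_1$, the union $\Delta(y_1,y_1')\cup\Delta(y_2,y_2')$ is a sphere with at most $14$ vertices and $24$ faces.

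Give $zy_1y_1'$ color $i$ and $zy_2y_2'$ color $j$. Color the other faces containing $y_1$ or $y_2$ from $K_1$, and the remaining faces from $K_1'$. Let $A=\{y:(y,y')\in P_1\}$. Then $(A,W_1,W_2;K_1)$ is a box. Removing $y_2$ and the used colors leaves a $2M$-port with port face $y_1u_1u_2$.\qed

\section{Concluding Remarks}
Theorem \ref{exact} is exact when $n-1$ is a prime power congruent to $1$ modulo $4$. For other $n$, Proposition \ref{parity} leaves a gap of order $\sqrt{n\log n}$. It would be interesting to know whether the threshold is always $n/2-O(1)$.

Under vertex degree conditions, the two $3$-graphs in the parity construction cannot both have relative degree above $1/2$. This is below the threshold $5/9$ of \cite{ALLR}, so we expect that no spare color is needed.

\begin{conjecture}
For every surface $\cS$ and $\gamma>0$, the following holds for large $n$ and $m=2n-2\chi(\cS)$. Every $n$-vertex $3$-graph system $\{H_i\}_{i\in[m]}$ in which each $H_i$ has minimum vertex degree at least $(5/9+\gamma)\binom n2$ contains a rainbow spanning copy of $\cS$.
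\end{conjecture}

The parity obstruction also extends to $k$-graphs. In a triangulated closed $(k-1)$-manifold, every $(k-1)$-set lies in zero or two facets. Replacing $G$ in Proposition \ref{parity} by a random $(k-1)$-graph therefore gives systems of codegree $n/2-o(n)$ in which no such manifold uses every color exactly once. We do not know whether $1/2$ is the correct constant for $k\ge4$.

\end{document}
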